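# The modal logic of the unit-distance graph is Π²₁-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interpret ◇ in the Euclidean plane as "at some point at distance exactly 1". Shapirovsky asked whether the resulting logic, with the difference modality added, is decidable, finitely axiomatizable or recursively enumerable, and whether it has the finite model property. All four answers are negative, even without the difference modality and in every dimension $n\ge2$. We determine the exact complexity: the logic is $\Pi^2_1$-complete. In particular, some finite colouring rule can be satisfied in the plane if and only if the Continuum Hypothesis holds. We also show that the Hadwiger–Nelson problem becomes undecidable when complete graphs are replaced by arbitrary finite target graphs.

## 1. Introduction

Let $\mathbb U_n$ be the graph on $\mathbb R^n$ in which $x\sim y$ iff $|x-y|=1$. Let $L_n$ be the set of unimodal formulas valid in this Kripke frame. Let $L_n^{\ne}$ be its logic with a second modality interpreted by inequality.

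**Previous work.** Shapirovsky [8] proved that the logics of several classes of non-$k$-colourable graphs are decidable. He observed that the Hadwiger–Nelson problem asks whether certain formulas belong to $L_2^{\ne}$. (The chromatic number of the plane is between 5 and 7 [3], and a recent preprint [7] excludes 5.) His Problem 1 consists of the four questions in the abstract. His Problem 2 concerns the unimodal logics of discs.

Agnew, Gutierrez-Hougardy, Harding, Shapirovsky and West [1] proved that the logics $L_n$ are distinct and include an infinite antichain. They conjectured that the $L_n$ are pairwise incomparable. They also disproved finite axiomatizability and the finite model property for the relation $|x-y|>1$ on the line. Undecidability over the plane was known for other languages, with several distance or topological operators [4, 11]. To my knowledge, even the undecidability of $L_2^{\neq}$ was open.

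**Results.** A *$\Sigma^2_1$ sentence* has the form $\exists\mathcal A\subseteq\mathcal P(\omega)\,\varphi(\mathcal A)$, where $\varphi$ is a formula of second-order arithmetic with a predicate for $\mathcal A$. A set is *$\Pi^2_1$-complete* if it is many-one equivalent to the set of false $\Sigma^2_1$ sentences. Throughout, $n\geq 2$.

**Theorem 1.** *There is a computable map $\sigma\mapsto\Phi_\sigma$, from $\Sigma^2_1$ sentences to unimodal formulas of bounded modal depth, such that $\sigma$ is true iff $\Phi_\sigma$ is satisfiable in $\mathbb U_n$. Both $L_n$ and $L_n^{\ne}$ are $\Pi^2_1$-complete.*

So full second-order arithmetic reduces to these logics. They are not decidable, recursively enumerable or finitely axiomatizable.

A *colouring rule* specifies a finite set of colours, a subset of colours at least one of which must be used, and, for each colour $c$, which sets may occur as the set of all colours on the unit circle around a point of colour $c$.

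**Corollary 2.** *There are a modal formula and a colouring rule, each of which is satisfiable in the plane iff the Continuum Hypothesis holds.*

**Theorem 3.** *Some formula satisfiable in $\mathbb U_n$ is satisfiable in no $L_n$-frame of cardinality less than $2^{\aleph_0}$. Hence neither $L_n$ nor $L_n^{\ne}$ is the logic of a class of finite, or even countable, frames.*

Rules that only forbid pairs of colours at distance 1 are much simpler, but still undecidable.

**Theorem 4.** *The set of finite simple graphs $H$ that admit a homomorphism $\mathbb U_2\to H$ is $\Pi^0_1$-complete.*

**Theorem 5.** *(a) For all sufficiently large $r$, the unimodal logic of the unit-distance graph on a closed ball of radius $r$ in $\mathbb R^n$ is $\Pi^2_1$-hard. It is $\Pi^2_1$-complete if $r$ is also rational.*

*(b) Some formula is satisfiable in $\mathbb U_n$ and in no $\mathbb U_m$ with $2\le m\ne n$.*

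Dimension 1 is treated in [1], so (b) proves the incomparability conjecture. Part (a) answers the algorithmic side of Problem 2 for large discs. Small discs remain open.

**Method.** We first show that the unimodal language can name points locally (§3). We then code binary relations on an interval by sets of points (§4). The test for triangles in these relations never misses one, and it is exact on an algebraically independent Cantor set. This interprets a fragment of first-order logic on sets of reals that are nearly closed (§5). Such a set can be forced to contain a standard copy of Cantor space (§6).

The three-variable coding is in the tradition of Maddux [5]. Thomason [9] reduced second-order logic to modal consequence over arbitrary frames, whereas here the frame is fixed.

## 2. Conventions and quoted results

We work in ZFC. Write $B(x,r)$ for the closed ball and $S(x)$ for the unit sphere centred at $x$. We identify a formula with its truth set when the model is clear.

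For $k\ge2$, the sums of $k$ unit vectors fill $B(0,k)$. Thus $\Diamond^k\varphi$ holds at $x$ iff $\varphi$ holds somewhere in $B(x,k)$. The truth at $x$ of a formula of modal depth at most $k$ depends only on the valuation in $B(x,k)$.

Besides Tarski's decision procedure for the real field, we use three results.

* **(T)** For every finite $A\subset\mathbb R^n$ with algebraic coordinates, there is a finite $G\supseteq A$ such that every map $G\to\mathbb R^n$ preserving unit distances agrees on $A$ with an isometry. (Tyszka [10, Theorem 1] proves this for pairs. Take the union over all pairs in $A$.)
* **(M)** There is a nonempty perfect set of reals that is algebraically independent over $\mathbb Q$ [6].
* **(B)** Whether a finite set of Wang tiles tiles $\mathbb Z^2$ is a $\Pi^0_1$-complete problem [2].

## 3. Naming points

Let $V=-V$ be a finite set of unit vectors and let $R$ be a large integer. Using variables $q_u$ for $u\in V$, put
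$$\mathrm{Sep}=\bigwedge_{u\ne v}\bigl(q_u\to\neg\Diamond^{k_{uv}}q_v\bigr),\qquad k_{uv}=\lceil R|u-v|\rceil-1 .$$
This holds everywhere if $q_u=\{x+Ru\}$ for all $u$.

**Lemma 3.1.** *Fix $V$ and a constant $C$. Suppose that vectors $f_u$ in a Euclidean space satisfy $|f_u|\le R+C$ and $|f_u-f_v|\ge R|u-v|-C$. Then $f_u\cdot f_v=(u\cdot v+o(1))R^2$, uniformly as $R\to\infty$.*

*Proof.* We may work in dimension $|V|$. By compactness it suffices to consider limits $w_u$ of $f_u/R$. These satisfy $|w_u|\le1$ and $|w_u-w_v|\ge|u-v|$. Taking $v=-u$ gives $|w_u|=1$ and $w_{-u}=-w_u$. Hence $w_u\cdot w_v\le u\cdot v$, and replacing $v$ by $-v$ gives equality. ∎

We also use an elementary fact about lenses. If $|f-f'|\le2R$, then
$$B(f,R)\cap B(f',R)\text{ contains a segment of length }\sqrt{4R^2-|f-f'|^2}\text{ centred at }\tfrac12(f+f').\tag{1}$$

**Lemma 3.2.** *For every $N\ge2$ there is a formula $\mathrm{Sing}_N(p)$, with auxiliary variables, such that:*

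*(a) if $p=\{x\}$, the auxiliary variables can be chosen to make it true at $x$;*

*(b) if it is true at $x$, then $p\cap B(x,N)=\{x\}$.*

*Proof.* Take $V=\{\pm e_1,\dots,\pm e_n\}$, and take $R$ large in terms of $n$ and $N$. Put
$$\mathrm{Sing}_N(p)=p\wedge\Box^{2R}\Bigl[\mathrm{Sep}\wedge(p\to\neg\Diamond p)\wedge\bigwedge_{u\in V}\bigl(p\leftrightarrow(\Diamond^Rq_u\wedge\Diamond^Rq_{-u})\bigr)\Bigr].$$
For (a), let $q_u=\{x+Ru\}$.

For (b), assume $x=0$ and suppose that $p$ holds at $t$, where $0<|t|\le N$. We find a point of $p\cap B(0,N)$ of norm at least $2|t|$. Iterating then gives a contradiction.

Choose $f_u,f'_u\in q_u$ with $|f_u|\le R$ and $|f'_u-t|\le R$. Lemma 3.1 applies to every family that picks one of $f_u,f'_u$ for each $u$. Thus the vectors $f_{e_i}/R$ are within $o(1)$ of an orthonormal basis, and both $f_u+f_{-u}$ and $f'_u+f_{-u}$ are $o(R)$. So some $u$ satisfies
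$$t\cdot f_u\le-(n^{-1/2}-o(1))R|t|.$$
Put $a=f'_u-t$ and $b=f_{-u}$. Then $|a|,|b|\le R$ and $a-b=2f_u+o(R)$. For large $R$ we therefore have $t\cdot(a-b)\le-9|t|^2$. The parallelogram law gives
$$\ell^2:=4R^2-|t+a-b|^2\ \ge\ |a+b|^2+17|t|^2 .$$

By (1), the lens $B(f'_u,R)\cap B(f_{-u},R)$ contains a segment of length $\ell$ centred at $(t+a+b)/2$. The lens lies in $B(0,2R)$, so $p$ holds throughout it and it contains no unit pair. Hence $\ell<1$. It follows that $|a+b|<1$ and $|t|<1$, so the segment lies in $B(0,2)$. One of its endpoints has norm at least $\ell/2\ge2|t|$. ∎

**Lemma 3.3.** *Let $A\ni0$ be a finite set of points with algebraic coordinates, and let $N$ be sufficiently large. There is a formula $\mathrm{Pin}$, in variables $c_a$ ($a\in A$) and auxiliary variables, such that:*

*(a) it is true at $0$ under some valuation with $c_a=\{a\}$ for all $a\in A$;*

*(b) if it is true at $x$, then after an isometry taking $x$ to $0$ we have $c_a\cap B(0,N)=\{a\}$ for all $a\in A$.*

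*Proof.* Take $G$ from (T) and an integer $\rho\ge2$ with $G\subset B(0,\rho)$. For $N\ge\rho+1$, put
$$\mathrm{Pin}=c_0\wedge\bigwedge_{g\in G}\Diamond^\rho\Bigl(\mathrm{Sing}_{2N}(c_g)\wedge\bigwedge_{h\in G,\ h\sim g}\Diamond c_h\Bigr),$$
with separate auxiliary variables in each copy of $\mathrm{Sing}$. Part (a) follows from Lemma 3.2(a).

If Pin holds at $x$, then each $c_g$ holds at exactly one point $j(g)$ of $B(x,N)$, and $j(g)\in B(x,\rho)$. So $j$ preserves unit distances, and $j(0)=x$. Apply (T). ∎

## 4. Coding binary relations

In this section, formulas may contain constants $c_a$, true exactly at the algebraic point $a$. A set, or an operation on sets, is *definable* if such a formula expresses it.

We have $S(a)=\Diamond c_a$ and $B(a,1)=\Box^2\Diamond^3c_a$, so the open unit ball about $a$ is also definable. If $O$ is the open unit ball about $0$, then $\Diamond^2O$ is the open ball of radius 3.

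A *cap* is a closed spherical cap of $S(0)$ of positive radius, possibly the whole sphere. The caps are exactly the sets $S(0)\cap B(g,2)$ with $|g|<3$. So, for $X\subseteq S(0)$, a point of $S(0)$ satisfies
$$\mathrm{Cap}(X)=\Diamond^2(\Diamond^2O\wedge\Box^2\neg X)$$
iff it lies in a cap disjoint from $X$.

Call $D\subseteq\mathbb R$ *almost closed* if it contains every real that is an accumulation point of $D$ both from the left and from the right. A *triangle* of three binary relations $(X_0,X_1,X_2)$ is a triple $(a,b,c)$ with $(a,b)\in X_0$, $(b,c)\in X_1$ and $(c,a)\in X_2$.

Let $I=[-\frac1{100},\frac1{100}]$. By (M) and a rational rescaling, $I$ contains a nonempty perfect algebraically independent set. It contains no rational. Cutting it at a rational gives disjoint Cantor sets $K,K'\subset I$ with algebraically independent union. Fix these sets.

**Proposition 4.1.** *There are injections $\gamma_j:I\to B(0,2)$ and $\pi_j:I^2\to B(0,2)$, for $j\in\mathbb Z/3$, with definable images and the properties below. We represent $A\subseteq I$ "on line $j$" by $\gamma_j(A)$, and $X\subseteq I^2$ "in square $j$" by $\pi_j(X)$.*

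1. *The operations $X\mapsto\operatorname{dom}X$ and $A\mapsto A\times I$ between square $j$ and line $j$ are definable. So are $X\mapsto\operatorname{ran}X$ and $A\mapsto I\times A$ between square $j$ and line $j+1$. Each is a composition of diamonds and intersections with definable sets. The relations $=$ and $<$ in square 0 are definable.*
2. *There is a definable operation $\mathrm{Gap}(A)\subseteq B(0,3)$, for $A$ on line 0. It is empty if $A$ is closed. If it is empty, then $A$ is almost closed.*
3. *There is a definable operation $\mathrm{Tri}(X_0,X_1,X_2)\subseteq B(0,3)$, for $X_j$ in square $j$. It is nonempty if there is a triangle. The converse holds when $X_0\subseteq K\times K$, $X_1\subseteq K\times K'$ and $X_2\subseteq K'\times K$.*

### Proof for $n=2$

Identify the plane with $\mathbb C$, let $\zeta=e^{2\pi i/3}$, and put
$$z_a=\frac{1+ia}{1-ia},\qquad\gamma_j(a)=\zeta^jz_a,\qquad\pi_j(a,b)=\gamma_j(a)+\gamma_{j+1}(b).$$
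The arcs $\Gamma_j=\gamma_j(I)$ are disjoint. Each is definable as $S(0)\cap B(w,1)$, where $w$ is the sum of its endpoints.

**Part 1.** If $u,v$ are unit vectors with $u\ne\pm v$, their common neighbours are $0$ and $u+v$. The neighbours of $u+v$ on $S(0)$ are exactly $u$ and $v$. So $\pi_j$ is injective, with image $\Diamond\Gamma_j\wedge\Diamond\Gamma_{j+1}\wedge\neg c_0$. Each of the four operations consists of applying $\Diamond$ and intersecting with the target line or square. Finally, $|\pi_0(a,b)|=1$ iff $a=b$, and $|\pi_0(a,b)|<1$ iff $a<b$.

**Part 2.** Take $\mathrm{Gap}(A)=\gamma_0(I\setminus A)\wedge\neg\mathrm{Cap}(\gamma_0(A))$. Both claims follow because caps are nondegenerate closed arcs.

**Part 3.** Take $\mathrm{Tri}=\bigwedge_j\Diamond\pi_j(X_j)$. If $(a,b,c)$ is a triangle, this set contains $\gamma_0(a)+\gamma_1(b)+\gamma_2(c)$. (This is the classical three-circle theorem of Johnson.)

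Conversely, suppose that
$$p=\pi_0(a,b),\qquad q=\pi_1(b',c),\qquad r=\pi_2(c',a')$$
lie on a unit circle, where $a,a',b,b'\in K$ and $c,c'\in K'$. If $\Delta$ is the area of $pqr$, the circumradius formula gives
$$|p-q|^2\,|q-r|^2\,|r-p|^2=16\Delta^2.\tag{2}$$
Both sides are rational functions, with algebraic coefficients, of the distinct numbers $w$ among $a,a',b,b',c,c'$. By algebraic independence, (2) is an identity. By continuity, it remains true when the corresponding $z_w$ range independently over the unit circle.

The three differences are nonzero linear forms in these variables:
$$\begin{aligned}
q-r&=\zeta^2(z_c-z_{c'})+\zeta z_{b'}-z_{a'},\\
p-q&=\zeta(z_b-z_{b'})+z_a-\zeta^2z_c,\\
r-p&=(z_{a'}-z_a)-\zeta z_b+\zeta^2z_{c'}.
\end{aligned}$$
So they are all nonzero on a dense subset of the torus. Since $2\Delta$ is at most the product of any two sides, (2) shows that each form has modulus at most 2 on that subset, and hence everywhere. The maximum modulus of a linear form on the torus is the sum of the moduli of its coefficients.

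If $c\ne c'$, the first form has two coefficients of modulus 1 and a further nonzero coefficient, which is impossible. If $b\ne b'$, the same holds for the second form. Indeed, $z_c$ and at least one of $z_b,z_{b'}$ have coefficients of modulus 1, and the other has coefficient $\pm\zeta$ or $1\pm\zeta$. The third form excludes $a\ne a'$ in the same way. Thus $(a,b,c)$ is a triangle.

### Proof for $n\ge3$

Stereographic projection turns adjacency between two spheres into point–hyperplane incidence. Let $e=e_n$. For $\xi,\eta\in e^\perp=\mathbb R^{n-1}$, put
$$x(\xi)=e+\frac{2(\xi-e)}{1+|\xi|^2},\qquad y(\eta)=\frac{2(\eta+e)}{1+|\eta|^2}.$$
These maps parametrize $S(0)\setminus\{e\}$ and $S(e)\setminus\{0\}$, and
$$|x(\xi)-y(\eta)|^2=1-\frac{8(\xi\cdot\eta-1)}{(1+|\xi|^2)(1+|\eta|^2)}.\tag{3}$$
Consequently, the image under $x$ or $y$ of a rational hyperplane avoiding the origin is definable, as are the images of the half-spaces it bounds. Taking intersections, the same holds for rational affine subspaces avoiding the origin, and for rational segments on lines avoiding the origin.

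For $s,t>0$, an integer linear form $f=\alpha s+\beta t$ with $\alpha\ne\beta$, and $u\ne0$, put
$$P(s,t)=x\Bigl(\tfrac{s}{1+s+t},\tfrac{t}{1+s+t},1,\dots,1\Bigr),\qquad
\Lambda_f(u)=y\Bigl(1+\tfrac\alpha u,\,1+\tfrac\beta u,0,\dots,0\Bigr).$$
The trailing coordinates are absent when $n=3$. For these points, $\xi\cdot\eta-1=(f(s,t)/u-1)/(1+s+t)$. By (3),
$$P(s,t)\sim\Lambda_f(u)\iff f(s,t)=u,\qquad |P(s,t)-\Lambda_f(u)|<1\iff f(s,t)/u>1.\tag{4}$$

The image under $P$ of a closed rational rectangle in the positive quadrant is definable, since its sides are cut out by the hyperplanes associated with $\Lambda_s$ and $\Lambda_t$. The image under $\Lambda_f$ of a closed rational interval avoiding 0 is definable, since the line $(1,1)+\mathbb R(\alpha,\beta)$ avoids the origin.

**Part 1.** For all $j$, put
$$\pi_j(a,b)=P(1+a,2+b),\qquad \gamma_j(a)=\Lambda_s(1+a).$$
Also put $\gamma'(b)=\Lambda_t(2+b)$. By (4), adjacency to $\gamma_j(I)$ and to $\gamma'(I)$ gives the two coordinate projections. The unit sphere and open unit ball about $\Lambda_{t-s}(1)$ define $=$ and $<$. Passing through the diagonal converts $\gamma'(A)$ to $\gamma_j(A)$ and back. This gives all the operations.

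**Part 2.** Let $\tilde A=S(0)\wedge\Diamond\gamma_0(A)$, and put
$$\mathrm{Gap}(A)=\pi_0((I\setminus A)\times I)\wedge\neg\mathrm{Cap}(\tilde A).$$
On the open subset $W=x(\{\xi:\xi_1+\xi_2<1\})$ of $S(0)$, consider the function $h=\xi_1/(1-\xi_1-\xi_2)-1$. It is continuous and nonconstant on every nonempty open set. Moreover, $h(\pi_0(a,b))=a$, and $\tilde A\cap W=h^{-1}(A)$ by (3). So $\mathrm{Gap}(A)$ is empty when $A$ is closed.

A cap that contains $\pi_0(a,b)$ and misses $\tilde A$ can be shrunk to a cap inside $W$ that still contains this point. Its image under $h$ is a nondegenerate interval containing $a$ and missing $A$. Hence $A$ is almost closed whenever $\mathrm{Gap}(A)$ is empty.

**Part 3.** Let $Q=(1,2)+[-\frac1{10},\frac1{10}]^2$ and
$$f_0=s-2t,\qquad f_1=2s+3t,\qquad f_2=-3s-t.$$
These forms sum to zero, and none vanishes on $Q$. Put
$$\mathrm{Tri}=P(Q)\wedge\bigwedge_j\Diamond\bigl(\Lambda_{f_j}(f_j(Q))\wedge\Diamond\pi_j(X_j)\bigr).$$
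By (4), this is nonempty iff there are $w_j\in X_j$ and $w\in[-\frac1{10},\frac1{10}]^2$ with $f_j(w)=f_j(w_j)$ for all $j$. The first two equations always have a solution, with coordinates of modulus at most $\frac{19}{700}$. So the condition is $\sum_jf_j(w_j)=0$. For $w_0=(a,b)$, $w_1=(b',c)$ and $w_2=(c',a')$, it reads
$$(a-a')+2(b'-b)+3(c-c')=0.$$
Every triangle gives a solution. If $a,a',b,b'\in K$ and $c,c'\in K'$, linear independence over $\mathbb Q$ forces $c=c'$, then $b=b'$, then $a=a'$. ∎

## 5. From first-order sentences to modal formulas

A *simple sentence* has the form $\forall x\forall y\forall z\,\theta$ with $\theta$ quantifier-free. Its signature may contain equality, a binary symbol $<$, unary function symbols, and unary and binary relation symbols.

**Proposition 5.1.** *From a simple sentence $\psi$ one can compute a unimodal formula $\Phi(\psi)$, of modal depth bounded independently of $\psi$, such that:*

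*(a) if $\psi$ has a model on $4^\omega$ in which $<$ is the lexicographic order, then $\Phi(\psi)$ is satisfiable in $\mathbb U_n$;*

*(b) if $\Phi(\psi)$ is satisfiable in $\mathbb U_n$, then $\psi$ has a model on a nonempty almost closed set $D\subseteq I$ in which $<$ is the usual order.*

*Proof.* **Relational form.** Treat equality as one of the binary relation symbols, also written $\mathsf{Eq}$. Replace each unary atom $\mathsf U(s)$ by a binary atom $\mathsf U(s,s)$. For each function symbol $f$, introduce its graph $\mathsf G^f$, with the axioms
$$\forall x\exists y\,\mathsf G^f(x,y),\qquad \mathsf G^f(x,y)\wedge\mathsf G^f(x,z)\to y=z.$$
Here and below, free variables are universally quantified.

Replace an atom $\mathsf R(f(s),s')$ by $\mathsf R'(s,s')$, where $\mathsf R'$ is new, and add
$$\mathsf G^f(x,z)\to(\mathsf R'(x,y)\leftrightarrow\mathsf R(z,y)).$$
Treat second arguments similarly, and repeat until no function symbols remain. Replace an atom $\mathsf R(u,u)$ by $\mathsf R''(u,v)$, where $v$ is another variable, and add $x=z\to(\mathsf R''(x,y)\leftrightarrow\mathsf R(x,z))$.

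Finally, give each symbol $\mathsf R$ a partner $\breve{\mathsf R}$, to be interpreted as its converse. Equality is its own partner. We now have a conjunction of sentences $\forall x\exists y\,\mathsf R(x,y)$ and $\forall xyz\,\theta$, where each $\theta$ is *cyclic*: all its atoms have the forms $\mathsf R(x,y)$, $\mathsf R(y,z)$, $\mathsf R(z,x)$.

**The formula.** Use propositional variables, intersected with the appropriate line or square, for a set $D$ on line 0, a set $E$ on line 2, and relations $\mathsf R_j$ in square $j$ for each symbol $\mathsf R$. Sets can be moved between lines 0 and 1 through the diagonal of square 0.

Read a cyclic formula on $(a,b,c)\in D\times D\times E$ by interpreting its three kinds of atoms as $\mathsf R_0(a,b)$, $\mathsf R_1(b,c)$ and $\mathsf R_2(c,a)$. Put its negation in disjunctive normal form. Each disjunct says that $(a,b,c)$ is a triangle of certain Boolean combinations
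$$X_0\subseteq D\times D,\qquad X_1\subseteq D\times E,\qquad X_2\subseteq E\times D.$$
To *impose* the cyclic formula is to require $\mathrm{Tri}(X_0,X_1,X_2)=\varnothing$ for each disjunct. By Proposition 4.1(3), an imposed formula holds on $D\times D\times E$. When $D=K$ and $E=K'$, the converse also holds.

We require the following.

1. $D\ne\varnothing$ and $\mathrm{Gap}(D)=\varnothing$.
2. For each $\mathsf R$, we have $\mathsf R_0\subseteq D\times D$, $\mathsf R_1\subseteq D\times E$ and $\mathsf R_2\subseteq E\times D$. The relations $\mathsf{Eq}_0$ and $<_0$ are the usual equality and order on $D$.
3. $\operatorname{dom}\mathsf{Eq}_1=D$ and $\operatorname{ran}\mathsf{Eq}_1=\operatorname{dom}\mathsf{Eq}_2=E$.
4. For each $\mathsf R$, the formula $x=y\to(\mathsf R(y,z)\leftrightarrow\breve{\mathsf R}(z,x))$ is imposed, as are its two images under cyclic permutations of $x,y,z$.
5. Each universal conjunct is imposed, and $\operatorname{dom}\mathsf R_0=D$ for each conjunct $\forall x\exists y\,\mathsf R(x,y)$.

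Each requirement asserts the emptiness or nonemptiness of subsets of $B(0,3)$, so it can be expressed at $0$ using $\Box^3$ or $\Diamond^3$. Their conjunction has bounded depth and uses a fixed finite set of constants. Treat these constants as variables and conjoin Pin, with $N$ exceeding this depth. The result is $\Phi(\psi)$. By Lemma 3.3, it is satisfiable iff requirements 1–5 can be met.

**Proof of (a).** Every Cantor set of reals is order-isomorphic to $4^\omega$, so we may put the model on $D=K$. Let $E=K'$ and choose a bijection $v:E\to D$. Let $\mathsf R_0$ be the interpretation of $\mathsf R$, and define
$$\mathsf R_1(b,c)\iff\mathsf R_0(b,v(c)),\qquad\mathsf R_2(c,a)\iff\mathsf R_0(v(c),a).\tag{5}$$
All requirements hold by Proposition 4.1.

**Proof of (b).** Suppose the requirements hold. Then $D$ is nonempty and almost closed. By requirement 4 for equality, $\mathsf{Eq}_1(b,c)$ and $\mathsf{Eq}_2(c,a)$ imply $a=b$. Together with requirement 3, this gives a surjection $v:E\to D$ such that
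$$\mathsf{Eq}_1(b,c)\iff b=v(c)\iff\mathsf{Eq}_2(c,b).$$
For general $\mathsf R$, requirement 4 now gives
$$\mathsf R_1(b,c)\iff\breve{\mathsf R}_2(c,b),\quad
\mathsf R_2(c,a)\iff\breve{\mathsf R}_0(a,v(c)),\quad
\mathsf R_0(v(c),b)\iff\breve{\mathsf R}_1(b,c).$$
These hold for both $\mathsf R$ and $\breve{\mathsf R}$. Hence $\breve{\mathsf R}_0$ is the converse of $\mathsf R_0$, and (5) holds. Since $v$ is onto, requirement 5 says that the relations $\mathsf R_0$ satisfy the relational form of $\psi$ on $D$. ∎

## 6. Recovering Cantor space

Let $\mathfrak C=(2^\omega;\mathsf{Hd},\mathsf{tl},\mathsf{ev})$, where
$$\mathsf{Hd}(x)\iff x(0)=1,\qquad \mathsf{tl}(x)(k)=x(k+1),\qquad \mathsf{ev}(x)(k)=x(2k).$$

**Lemma 6.1.** *From a $\Sigma^2_1$ sentence $\sigma$ one can compute a quantifier-free formula $\theta(x)$ in one variable, with additional unary function symbols, such that $\sigma$ is true iff some expansion of $\mathfrak C$ satisfies $\forall x\,\theta$.*

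*Proof.* The zero sequence $\mathbf 0$ is the unique $x$ with $\mathsf{tl}\,x=x$ and $\neg\mathsf{Hd}(x)$. Let $\nu_k$ be the indicator of $\{k\}$. Then $\{\nu_k:k\in\omega\}$ is the unique predicate $\mathsf N$ satisfying
$$\neg\mathsf N(\mathbf 0),\qquad
\mathsf{Hd}(x)\to(\mathsf N(x)\leftrightarrow\mathsf{tl}\,x=\mathbf 0),\qquad
\neg\mathsf{Hd}(x)\to(\mathsf N(x)\leftrightarrow\mathsf N(\mathsf{tl}\,x)).$$
On $\mathsf N$, the predicate $\mathsf{Hd}$ singles out zero and $\mathsf{tl}$ is the predecessor. So the usual recursions determine addition and multiplication. Membership is determined by
$$\nu_0\in x\iff\mathsf{Hd}(x),\qquad \nu_{k+1}\in x\iff\nu_k\in\mathsf{tl}\,x.$$
Thus $\sigma$ translates into an existential second-order sentence over $\mathfrak C$.

Replace each quantified relation by $\mathsf{Hd}(f(\cdots))$ for a new function $f$, and Skolemize, using functions of positive arity. This gives a sentence $\exists\bar f\,\forall\bar x\,\theta'$ with $\theta'$ quantifier-free.

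The map $(\mathsf{ev},\mathsf{ev}\circ\mathsf{tl})$ is a bijection $2^\omega\to(2^\omega)^2$. So for every $k$ there are unary terms $p_1,\dots,p_k$ giving a bijection $2^\omega\to(2^\omega)^k$. Replace each $k$-ary $f$ by a unary $\hat f$, rewriting $\theta'[f(s_1,\dots,s_k)]$, innermost occurrences first, as
$$\forall w\,\Bigl(\bigwedge_ip_i(w)=s_i\to\theta'[\hat f(w)]\Bigr).$$
Finally, use such terms $p_i$ to merge all universal variables into one. ∎

A model on an almost closed set may have nonstandard elements. We deal with this by running continuum many copies of $\mathfrak C$ in parallel. Only countably many copies can be damaged.

**Lemma 6.2.** *From $\theta$ as above one can compute a simple sentence $\psi$ such that:*

*(a) if an expansion of $\mathfrak C$ satisfies $\forall x\,\theta$, then $\psi$ has a model on the lexicographically ordered set $4^\omega$;*

*(b) if $\psi$ has a model on a nonempty almost closed set of reals with its usual order, then an expansion of $\mathfrak C$ satisfies $\forall x\,\theta$.*

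*Proof.* Let $\tau$ consist of the symbols of $\mathfrak C$ and $\theta$. Add $<$, a unary predicate $\mathsf{Pad}$, unary functions $\mathsf{sh},\mathsf{pre}_0,\dots,\mathsf{pre}_3$, and binary relations $T_0,T_1,T_2$. Reading truth values as bits, write $d(x)=2\,\mathsf{Pad}(x)+\mathsf{Hd}(x)$. Let $\psi$ be the universal closure of $\theta$ together with the following:

* **(A1)** $d(\mathsf{pre}_i\,x)=i$ and $\mathsf{sh}\,\mathsf{pre}_i\,x=x$, for $i<4$.
* **(A2)** $x<y\to\bigl[d(x)\le d(y)\wedge(d(x)=d(y)\to\mathsf{sh}\,x<\mathsf{sh}\,y)\bigr]$.
* **(A3)** The three implications
$$\begin{aligned}
T_0(x,y)&\to(\mathsf{Pad}(x)\leftrightarrow\mathsf{Pad}(y))\wedge T_0(\mathsf{sh}\,x,\mathsf{sh}\,y),\\
T_1(x,y)&\to(\mathsf{Hd}(x)\leftrightarrow\mathsf{Hd}(y))\wedge T_1(\mathsf{sh}\,x,\mathsf{sh}\,y),\\
T_2(x,y)&\to(\mathsf{Hd}(x)\leftrightarrow\mathsf{Hd}(y))\wedge T_2(\mathsf{sh}^2x,\mathsf{sh}\,y).
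\end{aligned}$$
* **(A4)** $T_1(\mathsf{sh}\,x,\mathsf{tl}\,x)$, $T_2(x,\mathsf{ev}\,x)$, and $T_0(x,fx)$ for every function symbol $f\in\tau$.

**Proof of (a).** Identify $4^\omega$ digitwise with $2^\omega\times2^\omega$, so that $d$ is the first digit. Let $\mathsf{sh}$ be the shift, and let $\mathsf{pre}_i$ prepend $i$. For $f\in\tau$, put $f(z,u)=(z,f(u))$. Let $T_0,T_1,T_2$ hold of $((z,u),(z',u'))$ when $z'=z$, $u'=u$ and $u'=\mathsf{ev}\,u$, respectively. Then (A1)–(A4) hold. The $\tau$-reduct is a disjoint union of copies of the given expansion, and $\theta$ has one variable, so $\theta$ holds too.

**Proof of (b).** Let $D$ be the model. Give $x\in D$ the *address* $\alpha(x)=(d(\mathsf{sh}^kx))_{k\in\omega}\in4^\omega$. By (A2), $\alpha$ is weakly increasing. By (A1), every finite word begins some address.

*Claim. All but countably many $\xi\in4^\omega$ are the address of exactly one element.*

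Let $\xi$ be not eventually constant. For every $\xi'\ne\xi$, some finite word has all its infinite extensions strictly between $\xi$ and $\xi'$. So some address lies strictly between them. It follows that $\{x:\alpha(x)<\xi\}$ is nonempty and has no maximum, and that $\{x:\alpha(x)>\xi\}$ is nonempty and has no minimum. Let $l_\xi\le r_\xi$ be the supremum of the first set and the infimum of the second.

The open intervals $(l_\xi,r_\xi)$ are pairwise disjoint, so $l_\xi=r_\xi$ with countably many exceptions. In that case the common value is a two-sided accumulation point of $D$, and so belongs to $D$. It lies in neither set, so its address is $\xi$. Every element with address $\xi$ lies in $[l_\xi,r_\xi]$. This proves the claim.

Split addresses into their two tracks, $\alpha(x)=(\mathrm{pad}(x),\mathrm{val}(x))$. Choose $z\in2^\omega$ that is not the first track of any exceptional $\xi$, and let $D_z=\mathrm{pad}^{-1}(z)$. Then $\mathrm{val}:D_z\to2^\omega$ is a bijection. By (A3), (A4) and induction on the position of a bit,
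$$\mathrm{pad}(fx)=\mathrm{pad}(x)\quad(f\in\tau),\qquad
\mathrm{val}(\mathsf{tl}\,x)=\mathsf{tl}\,\mathrm{val}(x),\qquad
\mathrm{val}(\mathsf{ev}\,x)=\mathsf{ev}\,\mathrm{val}(x).$$
So $D_z$ is a $\tau$-substructure isomorphic to an expansion of $\mathfrak C$. It inherits $\forall x\,\theta$ from $D$. ∎

## 7. Proofs of Theorem 1, Corollary 2 and Theorem 3

**Proof of Theorem 1.** Given $\sigma$, form $\theta$ by Lemma 6.1, then $\psi$ by Lemma 6.2, and put $\Phi_\sigma=\Phi(\psi)$. If $\sigma$ is true, parts (a) of Lemma 6.2 and Proposition 5.1 show that $\Phi_\sigma$ is satisfiable. Parts (b) give the converse. So both logics are $\Pi^2_1$-hard.

For the upper bound, a formula of either language is satisfiable iff there are finitely many subsets of $\mathbb R^n$ satisfying a first-order condition over the real field. Coding reals by subsets of $\omega$ turns this, effectively, into a $\Sigma^2_1$ sentence. ∎

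The properties used of the integer $R$ in Lemma 3.2 and the graph $G$ in Lemma 3.3 are first-order statements about the real field. Suitable choices can therefore be found and verified by Tarski's procedure. So for each $\sigma$, the equivalence with a specific formula $\Phi_\sigma$ is provable in ZFC.

**Proof of Corollary 2.** The Continuum Hypothesis holds iff $\mathcal P(\omega)$ has a linear order in which every element has countably many predecessors. This is a $\Sigma^2_1$ sentence $\sigma$, because pairs and countable sequences of subsets of $\omega$ are coded by single subsets. Take the formula $\Phi_\sigma$.

For the rule, let the colours be the truth assignments to subformulas of $\Phi_\sigma$ that respect the Boolean connectives. Allow a set $Y$ of colours around $c$ iff, for each subformula $\Diamond\varphi$, the colour $c$ makes $\Diamond\varphi$ true exactly when some member of $Y$ makes $\varphi$ true. Require the use of a colour that makes $\Phi_\sigma$ true. By induction on subformulas, the permitted colourings correspond to the models satisfying $\Phi_\sigma$ somewhere. ∎

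**Proof of Theorem 3.** Let $\Phi=\Phi_\sigma$ for a true $\sigma$. Any model of $\Phi$ on $\mathbb U_n$ codes a structure $D\subseteq I$ with addresses as in Lemma 6.2. Let $\Gamma$ define line 0. Proposition 4.1(1) lets us define the following on that line:

* for each word $w\in4^{<\omega}$, the nonempty set $\delta_w$ of elements whose address begins with $w$, using $\mathsf{sh}^{-1}(A)=\operatorname{dom}(\mathsf G^{\mathsf{sh}}_0\cap(I\times A))$;
* the operations ${\downarrow}A=\{a\in I:\exists b\in A\ (a<b)\}$ and ${\uparrow}A=\{a\in I:\exists b\in A\ (b<a)\}$, whose arguments are first intersected with $\Gamma$.

The formulas for ${\downarrow}$ and ${\uparrow}$ apply only diamonds and intersections with fixed formulas to their argument. So they commute with arbitrary unions in every Kripke model.

The depth of $\delta_w$ is unbounded, but this causes no difficulty. Intersect the result of every operation with its target line or square, which lies in $B(0,2)$. Let $k$ bound the depths of the individual operations, including ${\downarrow}$ and ${\uparrow}$, and take $N\ge2k+2$ in Pin. By induction, every composite has its intended value throughout $B(0,k+2)$.

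For words or sequences, write $v\prec w$ if they differ at some position and $v$ is smaller at the first such position. For words $v\prec w$, for $j\le k+2$, and for a fresh variable $q$, the logic $L_n$ contains
$$\Phi\to\Box^j\neg(\delta_w\wedge{\downarrow}\delta_v),\tag{6}$$
$$\Phi\to\Box^2(\Gamma\to{\uparrow}\delta_v\vee{\downarrow}\delta_w),\tag{7}$$
$$\Phi\to\Diamond^2(\Gamma\wedge\neg{\downarrow}q\wedge\neg{\uparrow}\neg{\downarrow}q).\tag{8}$$
The first two hold because $\delta_v$ and $\delta_w$ are nonempty and $\delta_v$ lies below $\delta_w$. In (8), the witness is the supremum in $I$ of the set coded by $q$.

Now let $\Phi$ hold at a point $o$ of a model on an arbitrary $L_n$-frame. For each $\xi\in4^\omega$ that is not eventually constant, interpret $q$ as $X_\xi=\bigcup_{v\prec\xi}\delta_v$, and let $a_\xi$ be a witness for (8).

Given $\xi\prec\xi'$, choose words with $\xi\prec w\prec w'\prec\xi'$. By (6), $\delta_w$ is disjoint from ${\downarrow}X_\xi$ within $k+2$ steps of $o$. Since $a_\xi\notin{\uparrow}\neg{\downarrow}X_\xi$, it follows that $a_\xi\notin{\uparrow}\delta_w$. By (7),
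$$a_\xi\in{\downarrow}\delta_{w'}\subseteq{\downarrow}X_{\xi'}.$$
But $a_{\xi'}\notin{\downarrow}X_{\xi'}$. So the continuum many points $a_\xi$ are distinct. The statement for $L_n^{\ne}$ follows by forgetting the second relation. ∎

## 8. Balls and dimensions

**Proof of Theorem 5(a).** Let $W=B(0,r)$ with $r\ge2$. Every point of $W$ has a neighbour in $B(0,r-1)$.

For an integer $k\ge2$, two points of $B(0,r-1)$ at distance at most $k$ are joined by a walk of length $k$ in $W$. For $k=2$, use any common neighbour. For $k>2$, step towards the target if its distance is at least 1, step to any neighbour in $B(0,r-1)$ otherwise, and apply induction. Consequently, $y,z\in W$ are joined by a walk of length $k$ whenever $k\ge|y-z|+4$.

Let $h$ bound the depths of all $\Phi_\sigma$. With $V=\{\pm e_1,\dots,\pm e_n\}$ and fresh variables, put
$$\mathrm{Deep}=\Box^R\,\mathrm{Sep}\wedge\bigwedge_u\Diamond^Rq_u.$$
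Suppose this holds at $x$ in $W$. By the preceding paragraph, Lemma 3.1 applies to its witnesses. They are therefore within $o(R)$ of the vertices of a regular cross-polytope with centre $x$ and radius $R$. Fix $R\ge h$ so large that their convex hull must contain $B(x,h)$. Then $B(x,h)\subseteq W$.

For $r\ge R$, Deep is satisfiable at the centre of $W$. Hence $\mathrm{Deep}\wedge\Phi_\sigma$ is satisfiable in $W$ iff $\Phi_\sigma$ is satisfiable in $\mathbb U_n$. For rational $r$, the upper bound follows as in Theorem 1. ∎

**Proof of Theorem 5(b).** Take unit vectors $u_1,\dots,u_n\in\mathbb R^n$ at mutual distance 1, and let $V=\{\pm u_i\}$. The affine hull of the $u_i$ has distance $h=\sqrt{(n+1)/(2n)}>\frac12$ from $0$. Put
$$\kappa=\bigwedge_i\Diamond p_i,\qquad \lambda_i=\Diamond^Rq_{u_i}\wedge\Diamond^Rq_{-u_i},$$
and consider the formula
$$\bigwedge_i\Bigl[\Diamond(p_i\wedge\Diamond^{R-1}q_{u_i})\wedge\Diamond^Rq_{-u_i}\Bigr]\wedge
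\Box^{2R}\Bigl[\mathrm{Sep}\wedge\neg(\kappa\wedge\Diamond\kappa)\wedge\bigwedge_i\neg(\lambda_i\wedge\Diamond\lambda_i)\Bigr].$$
It holds at $0$ in $\mathbb U_n$ when $p_i=\{u_i\}$ and $q_u=\{Ru\}$. Indeed, $\lambda_i=\{0\}$, and $\kappa$ consists of two points at distance $2h\ne1$.

Suppose it holds at $0$ in $\mathbb U_m$. Choose $v_i\in p_i$, $f_i\in q_{u_i}$ and $g_i\in q_{-u_i}$ with $|v_i|=1$, $|f_i-v_i|\le R-1$ and $|g_i|\le R$. By (1) and the clause for $\lambda_i$, we have $|f_i-g_i|^2>4R^2-1$. If $w_i$ is the unit vector along $f_i-g_i$, then
$$2R-o(1)\le|f_i-g_i|\le w_i\cdot v_i+2R-1.$$
Thus $v_i=w_i+o(1)$. By Lemma 3.1, $w_i=f_i/R+o(1)$, and hence $v_i\cdot v_j=u_i\cdot u_j+o(1)$, uniformly in $m$.

For large $R$, the $v_i$ are therefore linearly independent, so $m\ge n$. Also, their affine hull has distance greater than $\frac12$ from $0$. If $m>n$, this hull has codimension at least 2. Rotating $0$ about it gives a circle of radius greater than $\frac12$ on which $\kappa$ holds. This circle contains a neighbour of $0$, a contradiction. ∎

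## 9. Homomorphisms to finite graphs

**Lemma 9.1.** *There are a rational $\varepsilon\in(0,1)$ and an integer $M\ge100$ with the following property. Let $\mathrm{pr}:\mathbb R^2\to\mathbb T=\mathbb R^2/M\mathbb Z^2$ be the projection. Suppose that $g:\mathbb R^2\to\mathbb T$ sends unit pairs to pairs at distance in $[1-\varepsilon,1+\varepsilon]$. Then on each disc of radius 3, $g$ is within $\frac1{10}$ of $\mathrm{pr}\circ\iota$ for some plane isometry $\iota$.*

*Proof.* Let $\rho=\frac1{100}$ and $A=\rho\mathbb Z^2\cap B(0,4)$. Take $G$ from (T), and add points to make its unit-distance graph connected. By compactness, for small $\varepsilon$, every map $G\to\mathbb R^2$ that changes unit distances by at most $\varepsilon$ is within $\rho$ of an isometry on $A$.

Let $M=100|G|$. The image under $g$ of a congruent copy of $G$ lies in a disc of radius $2|G|$, which lifts isometrically to the plane. So on each congruent copy of $A$, the map $g$ is within $\rho$ of some $\mathrm{pr}\circ\iota$.

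In particular, pairs at distance $\rho$ go to pairs at distance at most $3\rho$. Using an intermediate point, pairs at distance at most $2\rho$ go to pairs at distance at most $6\rho$. Every point of a disc of radius 3 is within $\rho$ of a concentric copy of $A$, so the total error is at most $8\rho$. ∎

**Proof of Theorem 4.** By compactness, there is no homomorphism $\mathbb U_2\to H$ iff some finite graph maps to $\mathbb U_2$ but not to $H$. By Tarski's theorem, this condition is recursively enumerable. This gives the upper bound.

For hardness we use (B). Fix an integer $m>2/\varepsilon$ and let $\Lambda=\frac1m\mathbb Z^2$. Given a set of Wang tiles, define $H$ as follows.

* A vertex is a pair $(q,\tau)$, where $q\in\mathrm{pr}(\Lambda)$ and $\tau$ is a correct tiling of the integer points of $\mathbb T$ within distance 5 of $q$.
* Vertices $(q,\tau)$ and $(q',\tau')$ are adjacent iff the distance between $q$ and $q'$ is in $[1-\varepsilon,1+\varepsilon]$ and $\tau,\tau'$ agree on their common domain.

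This is a finite simple graph, computable from the tiles. A tiling of $\mathbb Z^2$ yields a homomorphism: send $x$ to the projection of a nearest point of $\Lambda$, together with the patch around that point.

Conversely, let $x\mapsto(g(x),\tau_x)$ be a homomorphism. By Lemma 9.1, some $g(x_0)$ is within $\frac1{10}$ of an integer point. After an integer translation of $\mathbb T$, this point is $0$. We construct points $x_z$ for $z\in\mathbb N^2$, by induction on $z_1+z_2$, such that:

* $g(x_z)$ is within $\frac1{10}$ of $\mathrm{pr}(z)$;
* $|x_z-x_{z'}|\le2$ whenever $z,z'$ are grid neighbours.

For $z\ne0$, let $w=(\max(z_1-1,0),\max(z_2-1,0))$. Take $\iota$ from Lemma 9.1 for $B(x_w,3)$. Adjusting it by a vector in $M\mathbb Z^2$, assume $|\iota(x_w)-w|\le\frac15$. Put $x_z=\iota^{-1}(z)$. This lies in $B(x_w,3)$, so the first condition holds.

An earlier grid neighbour $z'$ of $z$ is equal or adjacent to $w$, so $|x_{z'}-x_w|\le2$. Thus $\iota(x_{z'})$ is within 4 of $z'$, and within $\frac15$ of $z'$ modulo $M\mathbb Z^2$. It is therefore within $\frac15$ of $z'$, and $|x_z-x_{z'}|\le\frac65$.

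Place the tile $\tau_{x_z}(\mathrm{pr}\,z)$ at $z$. For grid neighbours $z,z'$, the points $x_z,x_{z'}$ have a common neighbour $y$. The correct patch $\tau_y$ covers both positions and agrees with both chosen tiles, so these tiles match. We have tiled a quadrant, and by compactness the tiles tile $\mathbb Z^2$. ∎

## References

1. G. Agnew, U. Gutierrez-Hougardy, J. Harding, I. Shapirovsky, J. West, *On distance logics of Euclidean spaces*, arXiv:2501.04884; accepted to Studia Logica.
2. R. Berger, *The undecidability of the domino problem*, Mem. Amer. Math. Soc. 66 (1966).
3. A. de Grey, *The chromatic number of the plane is at least 5*, Geombinatorics 28 (2018).
4. O. Kutz, F. Wolter, H. Sturm, N.-Y. Suzuki, M. Zakharyaschev, *Logics of metric spaces*, ACM Trans. Comput. Log. 4 (2003).
5. R. Maddux, *The equational theory of CA₃ is undecidable*, J. Symbolic Logic 45 (1980).
6. J. Mycielski, *Independent sets in topological algebras*, Fund. Math. 55 (1964).
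7. OpenAI, preprint on the non-5-colourability of the plane (2026), as reported in arXiv:2611.14131.
8. I. Shapirovsky, *Decidability of modal logics of non-k-colorable graphs*, WoLLIC 2023; arXiv:2303.09934.
9. S. K. Thomason, *Reduction of second-order logic to modal logic*, Z. Math. Logik Grundlagen Math. 21 (1975).
10. A. Tyszka, *Discrete versions of the Beckman–Quarles theorem*, Aequationes Math. 59 (2000); arXiv:math/9904047.
11. F. Wolter, M. Zakharyaschev, *A logic for metric and topology*, J. Symbolic Logic 70 (2005).
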